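# Composite Fermions in Rotating Bose Gases at Large Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the composite fermion ansatz for rotating bosons in the lowest Landau level when the number of atoms $N$ is large. Its behaviour changes at angular momentum $L\approx N^2/2$. At every predicted cusp from the two-vortex state up to $(\frac12-\epsilon)N^2$, we prove that the ansatz puts a finite fraction of the atoms on a thin ring. Its overlap with the exact groundstate then vanishes faster than any power of $N$, and for $L\propto N^2$ its energy per atom diverges. Above $(\frac12+\epsilon)N^2$, we prove that its interaction energy is at most a constant times the composite fermion kinetic energy, so that the energy per atom stays bounded. All results are for the exact lowest Landau level projection.

---

Composite fermions [1] replace a strongly correlated problem in one Landau level by a free problem in several. Cooper and Wilkin [2] applied this idea to rotating Bose gases, following the treatment of quantum dots by Jain and Kawamura [3]. For $N\le10$ they found that cusps in the composite fermion (CF) kinetic energy locate most of the stable angular momenta. The associated wavefunctions had large overlaps with the exact groundstates, from $L=0$ to the Laughlin state. Here, we analyse these wavefunctions for arbitrary $N$. We find where the atoms sit, prove that the description breaks down below $L\approx N^2/2$, and prove an energy bound that supports it above.

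Later work on larger systems has been mainly numerical. At the single vortex, $L=N$, the overlap increases with $N$ [4] and appears to tend to one [5]. Viefers and Taillefumier [6] gave analytic evidence for this, and suggested that it might justify the ansatz for states with a few vortices. On the sphere, CF states have been tested along the Jain sequence [7]. There are rigorous results on the exact energy in the Gross-Pitaevskii and Laughlin regimes [8,9], and recently on the Laughlin gap [10,11], but they do not concern projected CF states. We know of no earlier theorem on the accuracy of these states beyond the single vortex at large $N$. Our results answer the suggestion of Ref. [6] in the negative. They also show that the decline of the overlap at $L=2N-2$, from 0.983 at $N=5$ to 0.848 at $N=10$ [2], ends at zero.

For weak contact interactions the atoms occupy the orbitals $\psi_p=z^p/\sqrt{p!}$, $p\ge0$, with the Gaussian factor omitted [12]. We write $N_p$ for their occupation numbers. At fixed $L$ only the interaction matters. In units of the pair pseudopotential it is

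$$H=\sum_{i<j}P_{ij}=\int b_x^{\dagger2}b_x^2\,dx=\int\rho_x^2\,dx-N. \tag{1}$$

Here $P_{ij}$ projects onto zero relative angular momentum, $b_x$ annihilates an atom in the normalised coherent state at $x$, $\rho_x=b_x^\dagger b_x$, and $dx=d^2x/\pi$. Clearly $0\le H\le N^2/2$. The projector $P_{12}$ sends $\psi_p\psi_{p'}$ to $\sqrt{v(p,p')}$ times a unit vector that depends only on $p+p'$, where

$$v(p,p')=2^{-p-p'}\binom{p+p'}{p},\qquad \sum_{p'}v(p,p')=2 .$$

We put $e_k=v(k,k)$, which behaves as $(\pi k)^{-1/2}$ for large $k$. The lowest eigenvalue of $H$ at angular momentum $L$ is $V_N(L)$. It is non-increasing in $L$, because multiplication by $\sum_iz_i$ commutes with $H$.

We need two elementary estimates. For the first, let $\ell=L/N$ with $0<\ell\le N/2$. Fill the lowest $\lfloor2\ell\rfloor+1$ orbitals as evenly as possible, putting any surplus in the lowest ones. This occupation-number state has angular momentum at most $L$, and every $N_p\le N/\ell$. Its energy is at most $\sum_{p,p'}v(p,p')N_pN_{p'}\le2N\max_pN_p$. Hence

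$$V_N(L)\le 2N^2/\ell. \tag{2}$$

For the second, apply the Cauchy-Schwarz inequality to $\int f(|x|^2)\rho_x\,dx$, with $f$ real. This gives the operator inequality

$$(H+N)\int_0^\infty f^2\,dt\ \ge\ \Big(\sum_p\hat f_pN_p\Big)^2,\qquad \hat f_p=\int_0^\infty f(t)\,\frac{t^pe^{-t}}{p!}\,dt .$$

The choice $f=t^ke^{-t}/k!$ has $\hat f_k=\int f^2=e_k/2$, so

$$H+N\ge \tfrac12e_kN_k^2. \tag{3}$$

Next let $W$ be a union of $J$ windows $|p-k_a|\le w$, with $w^2\ge k_a+1$, and let $N_W=\sum_{p\in W}N_p$. Take $f=1$ on the intervals $|t-k_a-1|\le3w$ and $f=0$ elsewhere. The distribution $t^pe^{-t}/p!$ has mean and variance $p+1$, so Chebyshev's inequality gives $\hat f_p\ge\frac12$ on $W$. Thus

$$H+N\ge N_W^2/(24Jw). \tag{4}$$

We now recall the ansatz [2]. Label a CF orbital by a cell $(n,r)$ with $n,r\ge0$, where $n$ is its Landau level and $r-n$ its angular momentum. Its polynomial part is $\bar z^nz^r$ plus multiples of $\bar z^{n-a}z^{r-a}$, $a\ge1$. Given a set $\mu$ of $N$ cells, one multiplies its Slater determinant by $\Delta=\det[z_i^{\,j}]_{0\le j<N}$. One then projects, by replacing each $\bar z$ with a derivative acting from the left. With $K=\sum_\mu n$, the CF kinetic energy, and $d=\sum_\mu r$, the bosons have

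$$L=\tfrac12N(N-1)+d-K. \tag{5}$$

Let $K_N(L)$ be the least $K$ at given $L$. A *cusp* is a value of $L$ with $K_N(L-1)+K_N(L+1)>2K_N(L)$. A *CF groundstate* is any normalised combination of the projected determinants that attain $K_N(L)$. This includes the optimal mixtures of degenerate candidates proposed in Ref. [2].

One can always raise $K$ alone, or $d$ alone, by one. Therefore $K_N(L-1)-K_N(L)$ is 0 or 1. It follows that the cusps correspond exactly to the *minimal* pairs $(K,d)$, those for which neither number can be lowered without raising the other. A set with a minimal pair is a Young diagram, since no cell can move to smaller $n$ or $r$. These are the compact states of Ref. [3]. Let $h_r$ be the number of cells in column $r$, so that $h_0\ge\dots\ge h_{s-1}>0$, and define

$$k=N-h_0\le d,\qquad g_r=h_r-h_{r+1}.$$

For a Young diagram, row operations remove the lower terms of the orbitals and move the derivatives to the right. The normalised state is therefore

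$$\Psi_\mu\propto\det\big[z_i^{\,r}\partial_i^{\,n}\big]\,\Delta. \tag{6}$$

Our first result locates the atoms in this state. Arrange the values of $n-r$ on $\mu$ as $\gamma_0\le\dots\le\gamma_{N-1}$, and define the *reference configuration*

$$\bar m_j=j-\gamma_j.$$

Successive $\gamma_j$ differ by 0 or 1, so $0\le\bar m_0\le\dots\le\bar m_{N-1}=k$. Suppose $k\ge1$. The top $M=g_0+1$ values of $\gamma$ occur once each, so at least $M$ of the $\bar m_j$ equal $k$. Note that $N-M=k+h_1-1\le2k$.

A measurement of all the $N_p$ yields a list of angular momenta $m_0\le\dots\le m_{N-1}$. Two measures of its distance from $\bar m$ are

$$X=\sum_j\log\frac{m_j!}{\bar m_j!},\qquad Y=\sum_j|m_j-\bar m_j|.$$

**Result A.** *For every Young diagram with $N$ cells and $k\ge1$, the state (6) is non-zero. The configuration $\bar m$ has probability at least $(2N)^{-16d}$, and*

$$\langle e^{X/2}\rangle\le(2N)^{16d}. \tag{7}$$

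*Every configuration that occurs satisfies*

$$Y\le2(k+1)X,\qquad Y\le2X+\sqrt{2kNX}. \tag{8}$$

The proof starts from a generating function. Write $(p)_r=p(p-1)\cdots(p-r+1)$. Then $z^r\partial^nz^j=j!\,(p)_r\,z^p/p!$ with $p=j-n+r$, where the result is zero if $j<n$. Introduce variables $\alpha_p$ and the single determinant

$$D(\alpha)=\det\big[(j-n+r)_r\,\alpha_{j-n+r}\big]_{(n,r)\in\mu,\ 0\le j<N}=\sum_mD_m\prod_j\alpha_{m_j}, \tag{9}$$

whose entries with $j<n$ vanish. Expanding (6) shows that $\Psi_\mu$ is obtained from $D$, up to a constant, by replacing each monomial with $\sum_{\pi\in S_N}\prod_jz_{\pi(j)}^{m_j}/m_j!$. This sum has squared norm $N!\prod_pN_p!/\prod_jm_j!$. The probability of $m$ is therefore

$$\frac1Z\,D_m^2\,e^{-X}\prod_pN_p!, \tag{10}$$

with $Z$ the normalising sum. Equation (9) amounts to the overlap with a pure condensate, and is a special case of the hyperdeterminant form of CF amplitudes [13].

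Each term of $D$ matches the cells to the indices $j$. The $t$ largest indices receive values of $\gamma$ whose sum is at most that of the $t$ largest $\gamma_j$. Hence

$$\sum_{j\ge N-t}m_j\ \ge\sum_{j\ge N-t}\bar m_j \tag{11}$$

for all $t$, with equality at $t=N$. That is, $m$ dominates $\bar m$. Dominance is a familiar tool for Jain states [14], although there one uses the least squeezed configuration and here the most squeezed.

If $m=\bar m$, the matching must list the $\gamma$'s in increasing order. So $D_{\bar m}$ is, up to sign, a product of blocks $\det[(p_a)_r]$, one for each value of $\gamma$. In each block, $r$ runs over consecutive integers starting at $r_0=\max(0,-\gamma)$, and the $p_a$ are distinct integers with $p_a\ge r_0$. The block equals $\prod_a(p_a)_{r_0}$ times a Vandermonde determinant, which is a non-zero integer. Thus $\Psi_\mu\ne0$, and the term $m=\bar m$ contributes at least $M!$ to $Z$.

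To obtain (8), use $\log u\ge1-1/u$ term by term. For $p\le k$ and $\xi=|p'-p|$ this gives

$$\log\frac{p'!}{p!}-(p'-p)\log(p+\tfrac12)\ \ge\ \sum_{a=1}^{\xi}\frac{a-\frac12}{p+\xi}\ \ge\ \frac{\xi^2}{2(k+\xi)} .$$

Put $p=\bar m_j$ and $p'=m_j$, and sum over $j$. Summation by parts and (11) show that $\sum_j(m_j-\bar m_j)\log(\bar m_j+\frac12)\ge0$. Therefore

$$X\ge\sum_j\frac{\xi_j^2}{2(k+\xi_j)},\qquad \xi_j=|m_j-\bar m_j|.$$

The first bound in (8) follows because the $\xi_j$ are integers. Cauchy-Schwarz gives $Y^2\le2X(kN+Y)$, and hence the second.

Since $\xi_j\ge m_j-k$, we also have $e^{-X/2}\le\prod_jy_{m_j}$, where $y_p=1$ for $p\le k$ and $y_p=e^{-(p-k)/(4k+4)}$ for $p>k$. Take the $\alpha_p$ to be independent complex Gaussians with $\mathbb E|\alpha_p|^2=y_p$. Distinct monomials are then orthogonal, and

$$S\equiv\sum_mD_m^2\,e^{-X/2}\prod_pN_p!\ \le\ \mathbb E|D|^2 .$$

Row $(n,r)$ of (9) has squared length at most $(2N)^{2r}\sum_p|\alpha_p|^2$. Hadamard's inequality now gives

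$$S\le(2N)^{2d}\,\mathbb E\Big(\sum_p|\alpha_p|^2\Big)^N=(2N)^{2d}N!\sum_{\sum N_p=N}\prod_py_p^{N_p}\le(2N)^{2d}N!\,(N+1)^k\prod_{p>k}\frac1{1-y_p}.$$

The logarithm of the last product is $\sum_{t\ge1}[t(e^{t/(4k+4)}-1)]^{-1}\le(4k+4)\pi^2/6\le14k$. Using $N!/M!\le N^{2k}$, $e^{14}\le(2N)^{11}$ and $k\le d$, we find $S\le(2N)^{16d}M!$. Finally, $\langle e^{X/2}\rangle=S/Z$ and $M!\le Z\le S$. This proves Result A.

The reference configuration has a simple meaning. Where each value of $\gamma$ occurs $b$ times, $b$ atoms are added while $\bar m$ advances by $b-1$. This is the Jain filling $b/(b-1)$ for reversed effective field [15]. If $d\log N\ll N^2$, then (7), (8) and Jensen's inequality give $\langle Y\rangle\ll N^2$. So the projected state really has these fillings, once occupations are averaged on the scale $N$. The case $b=1$ is singular: the part of the first column that rises above the second collapses onto the orbital $\psi_k$.

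We next show that the CF energy favours just such a protruding column. At a cusp, $K=\sum_r\binom{h_r}2$ is least for the given $N$ and $d$. Move one cell from column $r+1$ to column $r\ge1$, and one from column 0 to column 1. This preserves $d$, and changes $K$ by $g_r-g_0+2$, or by $g_1-g_0+3$ if $r=1$. The opposite moves change $K$ by the same expressions with $g_r$ and $g_0$ exchanged, and are available whenever $g_r\ge2$. Hence

$$g_r\le g_0+3\ \text{ for all }r,\qquad g_r\ge g_0-3\ \text{ if }h_{r+1}>0. \tag{12}$$

The first inequality gives $N\ge\sum_r[h_0-r(g_0+3)]_+\ge h_0^2/[2(g_0+3)]$. Equation (5) and $K\le N(h_0-1)/2$ give $k\le2\ell$, while $L=\sum_j\bar m_j\le kN$ gives $k\ge\ell$.

Fix $0<\epsilon<\frac12$ and suppose that $L\le(\frac12-\epsilon)N^2$. Then $h_0\ge2\epsilon N$, so $g_0-3\ge\epsilon^2N$ for large $N$. The second inequality in (12) then bounds the number of columns. Using also $d\le(s-1)k$, we have

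$$\ell\le k\le2\ell,\qquad M\ge\epsilon^2N,\qquad s\le1+\epsilon^{-2},\qquad d\le2\ell/\epsilon^2. \tag{13}$$

For given $s\ge2$ there are at most $7^{s-2}$ choices of the differences $g_r-g_0$, $1\le r\le s-2$. After that, $N$ and $d$ fix $h_0$ and $g_0$. The number $J$ of degenerate diagrams is thus bounded in terms of $\epsilon$ alone.

The low cusps can be listed. If $h_2>0$, then (12) gives $2(k-1)\ge2h_1\ge N-k-2$, that is, $3k\ge N$. So a cusp with $0<L<N^2/6$ has a unique diagram, with two columns, and

$$L=k(N+1-k),\qquad d=k. \tag{14}$$

Conversely, every $k<N/3$ gives a cusp. Indeed, a minimal pair with $d\le k$ has at most two columns, and then $K=\binom{N-d}2+\binom d2$ strictly decreases with $d$. For $N=10$ and $k\le3$, Eq. (14) gives the values 10, 18 and 24 listed in Ref. [2].

In what follows, $c$ and $C$ denote positive constants that depend only on $\epsilon$, and $\Gamma=1+\ell N^{-1}\log N$.

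**Result B.** *Let $N$ be sufficiently large, depending only on $\epsilon$. Let $L$ be any cusp with $2N-2\le L\le(\frac12-\epsilon)N^2$. Then every CF groundstate $\Psi$ and every normalised exact groundstate $\Phi$ at this $L$ satisfy*

$$\langle H\rangle_\Psi\ge\max\Big\{(1+c)V_N(L),\ \frac{cN^2}{\sqrt{\ell\Gamma}}\Big\},\qquad |\langle\Phi|\Psi\rangle|\le\exp\Big[-\frac{cN}{(\ell\Gamma)^{1/4}}\Big]. \tag{15}$$

*At the cusps (14) with $k\le N^{1/3}$, the ansatz is a condensate in a single $k$-fold vortex:*

$$\langle N-N_k\rangle_\Psi\le2k+64k(k+1)\log2N,\qquad \langle H\rangle_\Psi=[1+o(1)]\,\tfrac12e_kN^2. \tag{16}$$

We begin with (16). We have $N-N_k\le2k+Y$, and (7) gives $\langle X\rangle\le32k\log2N$. The bound on the depletion then follows from (8). The lower bound on the energy follows from (3). For the upper bound, write $\langle H\rangle=\binom N2\|P_{12}\Psi\|^2$ and separate the part of $\Psi$ in which atoms 1 and 2 are both in $\psi_k$:

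$$\|P_{12}\Psi\|\le\sqrt{e_k}+\sqrt{2\langle N-N_k\rangle/N}.$$

The second term is negligible beside the first, since $k^{5/2}\log N\ll N$.

For (15), write $\Psi=\sum_\mu x_\mu\Psi_\mu$. We must rule out large cancellations in this sum. The configuration $\bar m$ determines the $\gamma_j$, and so determines the diagram. Form the $J\times J$ matrix of amplitudes of the states $\Psi_\mu$ on their $J$ reference configurations. By (11) it is triangular in a suitable order. Its entries have modulus at most 1, and by Result A its diagonal entries have modulus at least $(2N)^{-8d}$. Cramer's rule gives $|x_\mu|\le J!\,(2N)^{8dJ}$.

In each $\Psi_\mu$, Eq. (7) bounds the probability that $X>X_*$ by $(2N)^{16d}e^{-X_*/2}$. We choose $X_*=CN\Gamma=C(N+\ell\log N)$. By (13), we can take $C$ so large that the parts of the $x_\mu\Psi_\mu$ with $X>X_*$ have total norm at most $e^{-N}$.

When $X\le X_*$, Eq. (8) and $\Gamma\le2\ell$ give $Y\le CN\sqrt{\ell\Gamma}$. Of the $M$ atoms with $\bar m_j=k$, at most $Y/w$ have $|m_j-k|>w$. Take $w$ to be a sufficiently large multiple of $\sqrt{\ell\Gamma}$, and let $W$ be the union of the windows of half-width $w$ about the values of $k$ of the $J$ diagrams. Then

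$$\big\|\mathbf 1(N_W<\tfrac12\epsilon^2N)\,\Psi\big\|\le e^{-N}. \tag{17}$$

In space, each window is a ring of radius about $\sqrt k$ and width $O(\sqrt\Gamma)$. Since $\sqrt{\ell\Gamma}\ll N$, Eqs. (4) and (17) give $\langle H\rangle_\Psi\ge cN^2/\sqrt{\ell\Gamma}$.

To bound the overlap we use a discrete form of Agmon's decay estimate [16]. Let $W$ be any set of orbitals, and suppose that $\langle H\rangle\ge V_N(L)+\delta$ in all states with $N_W\ge a$, where $0<\delta\le N^2$. Let $\Phi_u$ be the part of $\Phi$ with $N_W=u$, and put $T(t)=\sum_{u\ge t}\|\Phi_u\|^2$. For integers $t\ge a$ and $\tau\ge1$, set $\chi_u=\min\{1,(u-t)_+/\tau\}$. The eigenvalue equation for $\Phi$, applied to the trial state $\sum_u\chi_u\Phi_u$, gives

$$\delta\,T(t+\tau)\le-\tfrac12\sum_{u,u'}(\chi_u-\chi_{u'})^2\langle\Phi_u|H|\Phi_{u'}\rangle\le\frac{5N^2}{2\tau^2}\,T(t-1).$$

In the last step we used $\|H\|\le N^2/2$ and the fact that $H$ changes $N_W$ by at most two. With $\tau=\lceil3N/\sqrt\delta\,\rceil$, the tail $T$ falls by a factor of at least $e$ in every $\tau+1$ steps. Thus, for $b\ge0$,

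$$T(a+b)\le\exp\big[2-b\sqrt\delta/(5N)\big]. \tag{18}$$

Now compare (4) with (2). Since $\ell/\Gamma\ge\frac12\min(\ell,N/\log N)$, there is an $\ell_0(\epsilon)$ such that, for $\ell\ge\ell_0$ and large $N$, we have $\langle H\rangle_\Psi\ge2V_N(L)$. Enlarging $\ell_0$ if necessary, the hypothesis of (18) also holds, with $a=\epsilon^2N/4$ and $\delta=cN^2/\sqrt{\ell\Gamma}$. Taking $b=a$ and using (17), we get $|\langle\Phi|\Psi\rangle|\le T(2a)^{1/2}+e^{-N}$. This proves (15) for $\ell\ge\ell_0$.

There remain the finitely many sequences (14) with $2\le k\le2\ell_0$. For these we use the known instability of a multiply quantised vortex [17], which is easy to verify directly. The orbital $\varphi=\sqrt{1-2\theta}\,\psi_k+\sqrt\theta\,(\psi_0-\psi_{2k})$ has mean angular momentum $k$. Its pair energy is

$$\|P_{12}\,\varphi\varphi\|^2=e_k+4\theta\big[v(0,k)+v(k,2k)-e_k-2^{-k}\sqrt{e_k}\,\big]+O(\theta^2).$$

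For $k=2$ the bracket is $7/64-\sqrt{3/128}<0$. For $k=3$ we have $v(0,k)+v(k,2k)=37/128<e_3=40/128$. When $k$ increases by one, $v(0,k)/e_k$ and $v(k,2k)/e_k$ are multiplied by

$$\frac{k+1}{2k+1}<1\qquad\text{and}\qquad\frac{3(3k+1)(3k+2)}{8(2k+1)^2}<1$$

respectively. The bracket is therefore negative for every $k\ge2$. (It is positive for $k=1$.)

Fix a small $\theta$, and transfer a little weight from $\psi_{2k}$ to $\psi_0$. The resulting orbital has pair energy $e'<e_k$ and mean angular momentum below $k$. By the law of large numbers, a condensate in this orbital has angular momentum at most $k(N+1-k)$ with probability tending to one. As $H\ge0$ and $V_N$ is non-increasing, it follows that $V_N(L)\le[e'+o(1)]N^2/2$. With (16), this proves the energy bound in (15).

Choose $0<\beta<\frac12$ with $(1-2\beta)^2e_k>e'$. By (3), we may apply (18) with $W=\{k\}$, $a=(1-2\beta)N$, $b=\beta N$ and $\delta=cN^2$. So in $\Phi$ the event $N_k\ge(1-\beta)N$ has probability at most $e^{-cN}$. By (7) and (8), its complement has probability at most $e^{-cN}$ in $\Psi$. The overlap is exponentially small, and Result B is proved.

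We turn to large angular momenta, where the CF kinetic energy does control the interaction.

**Result C.** *Let $\Psi$ be any normalised combination of projected determinants that use only the lowest $R$ Landau levels and have kinetic energy at most $K$. Then, for every $N$,*

$$\langle H\rangle_\Psi\le(8R+2)K. \tag{19}$$

*For large $N$, every CF groundstate at a cusp with $L\ge(\frac12+\epsilon)N^2$ satisfies*

$$V_N(L)\le\langle H\rangle_\Psi\le CK_N(L)\le C'\,\frac{N(N-1)-L}{N}, \tag{20}$$

*where $C'$ also depends only on $\epsilon$.*

Moving the derivatives to the right expresses $\Psi$ as a sum of polynomials times $\partial_1^{n_1}\cdots\partial_N^{n_N}\Delta$, with all $n_i<R$ and $\sum_in_i\le K$. Such a derivative is the determinant $\det[\partial_i^{n_i}z_i^{\,j}]$. If $R+1$ atoms coincide, two of its rows are equal. It also vanishes if $K+1$ disjoint pairs coincide, since $K+1$ factors of $\Delta$ then vanish. Clustering properties of this kind are known for Jain states [14,18]. In operator form they read

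$$b_x^{R+1}\Psi=0,\qquad b_{x_1}^2\cdots b_{x_{K+1}}^2\Psi=0\qquad\text{for all positions}. \tag{21}$$

We prove (19) by induction on $K$, for all polynomial states that obey (21) and all particle numbers. The case $K=0$ is immediate from (1). The step is to square $H$ and normal-order it, the device used in the opposite direction to bound gaps [10,11].

The state $\Psi_x=b_x^2\Psi$ obeys (21) with $K-1$ in place of $K$, and $\int\|\Psi_x\|^2dx=\langle H\rangle$. Put $G=[b_x,b_y^\dagger]$, so that $|G|=e^{-|x-y|^2/2}$. Then

$$b_x^2b_y^{\dagger2}=b_y^{\dagger2}b_x^2+4G\,b_y^\dagger b_x+2G^2,$$

and so

$$\|H\Psi\|^2=\int\langle\Psi_x|H|\Psi_x\rangle\,dx+\iint\big[4G\langle b_y\Psi_x|b_x\Psi_y\rangle+2G^2\langle\Psi_x|\Psi_y\rangle\big]dx\,dy .$$

By induction, the first term is at most $(8R+2)(K-1)\langle H\rangle$. The first condition in (21) says that no coherent state holds more than $R$ atoms, so $\|b_y\Psi_x\|^2\le R\|\Psi_x\|^2$. We also have $\int|G|\,dy=2$ and $\int|G|^2dy=1$. Using $\|\Psi_x\|\|\Psi_y\|\le\frac12(\|\Psi_x\|^2+\|\Psi_y\|^2)$, we see that the double integral is at most $(8R+2)\langle H\rangle$. Therefore

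$$\langle H\rangle^2\le\|H\Psi\|^2\le(8R+2)K\langle H\rangle,$$

which is (19).

For (20), transpose the diagrams. This exchanges $K$ and $d$, preserves minimality, and sends $L$ to $N(N-1)-L\le(\frac12-\epsilon)N^2$. Equation (13) then gives $R\le1+\epsilon^{-2}$ and $K\le2[N(N-1)-L]/(\epsilon^2N)$. This completes the proof of Result C.

Table I collects the bounds. For $L=\lambda N^2$ with $\lambda<\frac12$, the ansatz has an energy per atom of at least $c\sqrt{N/\log N}$. Even the uncorrelated state used for (2) does better, by a diverging factor. For $\lambda>\frac12$ the energy per atom is bounded, so the threshold $\lambda=\frac12$ is sharp. The failure below it comes from giving every CF the same cyclotron energy. That assumption assigns no extra cost to the protruding column, whose atoms the projection compresses onto a ring.

Several questions are left open. We have not treated the crossover $L=[\frac12+o(1)]N^2$, groundstates away from cusps, or the approximate Jain-Kamilla projection. Above the threshold we bound the energy of the ansatz but not its overlap. Nor do we decide which CF cusps remain stable angular momenta of the exact problem.

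In summary, we have replaced small-system tests of the composite fermion description by estimates that hold for arbitrarily many atoms. The projected compact states concentrate near an explicit configuration, which exhibits the reversed-field Jain fillings and a singular ring. This ring drives the overlap with the exact groundstate to zero at every cusp from two vortices up to $(\frac12-\epsilon)N^2$. Above $(\frac12+\epsilon)N^2$, the kinetic energy of non-interacting composite fermions bounds the interaction energy of the ansatz, with a constant independent of $N$.

**Table I.** Behaviour of CF groundstates at cusps as $N\to\infty$. Constants may depend on a fixed $k$ or $\lambda$.

| $L$ | Ansatz energy | Exact energy | Overlap |
|---|---|---|---|
| $k(N+1-k)$, fixed $k\ge2$ | $\sim e_kN^2/2$ | $\le(1-c)\,e_kN^2/2$ | $\le e^{-cN}$ |
| $k(N+1-k)$, $1\ll k\le N^{1/3}$ | $\sim N^2/(2\sqrt{\pi k})$ | $\le[2+o(1)]N^2/k$ | $\le e^{-cN/k^{1/4}}$ |
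| $\sim\lambda N^2$, $0<\lambda<\frac12$ | $\ge cN^{3/2}/\sqrt{\log N}$ | $\le CN$ | $\le e^{-cN^{3/4}/(\log N)^{1/4}}$ |
| $\sim\lambda N^2$, $\frac12<\lambda\le1$ | $\le CK_N(L)=O(N)$ | $\le CK_N(L)$ | not determined |
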